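\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,enumitem}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\ii}{\mathrm{i}}
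\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\op}{\operatorname{op}}

\title{\Large Derivations, Hochschild homology, and the existence of asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that heat trace expansions exist automatically on a large class of noncommutative spaces. Let finitely many derivations of a tracial algebra $\A$ be closed under brackets over the centre, and let their Laplacian be finitely summable and satisfy Connes' finiteness condition. Then $\Tr(Pf(tH))$ has a complete asymptotic expansion as $t\downarrow0$, for every self-adjoint elliptic differential operator $H$, every differential operator $P$ and every Schwartz function $f$. The dimension is the rank of the module of outer derivations, and the dimension spectrum is simple. No symbol calculus, orientation or arithmetic condition is assumed. We also prove that the spectral action has a complete expansion for all inner fluctuations $D+V+JVJ^{-1}$ if and only if the Hochschild homology $HH_0(\A)$ is Hausdorff.
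\end{abstract}

\section{Introduction}
\subsection{Heat Trace Expansions}
Much of the geometry of a spectral triple $(\A,\H,D)$ is read off from expansions of the form
\begin{equation}\label{eq:heat}
\Tr(Pe^{-t^2D^2})\underset{t\downarrow0}{\sim}\sum_{l=0}^\infty c_l(P)\,t^{r_l},
\end{equation}
with $P$ in the algebra generated by $\A$ and $D$. They supply the terms of the spectral action~\cite{CC97}, the residues in the local index formula~\cite{CM95}, and the definition of scalar curvature~\cite{CM14}. In the abstract theory, the existence of~\eqref{eq:heat} is a hypothesis; see the open problems in~\cite[Chapter~5]{EI18}. Hekkelman, McDonald and van Nuland showed that this hypothesis passes from $D$ to bounded perturbations $D+V$~\cite[Theorem~13]{HMN24}. They also showed that it does not follow from regularity and summability, even when it holds for $P=1$~\cite[Example~5.7]{HMN24}. This leaves the question of why the expansions should exist for $D$ itself.

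So far that question has been answered mainly one space at a time, from an explicit spectrum or a symbol calculus. For manifolds this is Seeley's theorem~\cite{See67}. For noncommutative tori and their modules, see~\cite{Con80,CM14,LM16,SZ23,LP26}. For general ergodic actions of compact Lie groups, the results of~\cite{GG16,FG16} give only an upper bound on the dimension. A second difficulty appears with a real structure $J$, because $D+V+JVJ^{-1}$ involves both left and right multiplications. On noncommutative tori, Gayral--Iochum--Vassilevich~\cite{GIV07} obtained the expansion under a Diophantine condition, and found anomalous behaviour of left--right heat traces without it. It was remarked in~\cite[Remark~6.4]{EILS08} that the same condition occurs in Connes' computation of the Hochschild cohomology of the noncommutative two-torus~\cite{Con85}.

We settle both questions for spaces whose differential structure comes from derivations, a setting which goes back to~\cite{Con80}. Our starting point is Higson's method~\cite{Hig04}, see also~\cite{Gau17}, which continues zeta functions on a manifold by means of commutators with coordinate functions. A noncommutative algebra may have no nonconstant central functions. Hochschild $1$-cycles can take their place, but they leave behind right multiplications, and these lead straight to small divisors. The main new idea is to let a diffusion act on the tensors that represent the coordinates. The diffusion is degenerate on $\A\mathbin{\hat\otimes}\A$, where it increases norms at a fixed exponential rate. It is elliptic on the error terms, which can therefore be made to decay at any exponential rate we choose.

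\subsection{Summary of Main Results}
Let $\mM$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and put $\H=L_2(\mM,\tau)$. Let $\A\subseteq\mM$ be a weakly dense unital $*$-subalgebra with centre $Z$. We write $L_ax=ax$, $R_ax=xa$ and $\ad a=L_a-R_a$.

\begin{defn}\label{def:system}
We say that $*$-derivations $\partial_1,\ldots,\partial_n$ of $\A$ form an involutive system if the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item There are self-adjoint $\kappa_j\in Z$ with $\tau(\partial_ja)=-2\tau(\kappa_ja)$ for $a\in\A$.
\item The operator $\Delta=-\sum_j(\partial_j+\kappa_j)^2$ is essentially self-adjoint on $\A$. With $\Theta=(1+\Delta)^{1/2}$ we have $\bigcap_{r}\operatorname{dom}\Theta^r=\A$, and $\Theta^{-1}$ lies in some Schatten class $\mL_s$.
\item There are $c_{ij}^k\in Z$ with $[\partial_i,\partial_j]=\sum_kc_{ij}^k\partial_k$.
\end{enumerate}
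\end{defn}

Condition (A1) makes $\partial_j+\kappa_j$ skew-symmetric, and holds with $\kappa_j=0$ if the trace is invariant. Condition (A2) is finite summability together with the finiteness axiom of~\cite{Con96}. The derivations need not be linearly independent, and some may be inner. Here are some examples.
\begin{itemize}
\item Smooth functions on a closed manifold, with vector fields spanning the tangent bundle. More generally, sections of a bundle of matrix algebras, with generators of the module of all derivations.
\item Noncommutative tori, and all $\theta$-deformations of closed manifolds along free torus actions, with generators of the module of invariant vector fields.
\item Any ergodic action of a compact connected Lie group on a unital $C^*$-algebra. Here (A1) and (A2) follow from the trace and multiplicity theorems of~\cite{HLS81}.
\item Any trace-preserving action of a Lie group for which (A2) holds, such as the Heisenberg group acting on a quantum Heisenberg manifold~\cite{Rie89,CS03}.
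\end{itemize}

Central projections of $\A$ are annihilated by derivations, so compactness of $\Theta^{-1}$ allows only finitely many. Passing to direct summands, we assume that $0$ and $1$ are the only ones. We will see in Proposition~\ref{P:outer} that the $Z$-module $\sum_jZ\partial_j$, taken modulo inner derivations, is then projective of constant rank. We denote this rank by $p$.

For a word $w=j_1\cdots j_k$ put $\partial_w=\partial_{j_1}\cdots\partial_{j_k}$ and $|w|=k$. The differential operators and the two-sided differential operators of order $k$ are
\[
\mD_k=\operatorname{span}\{L_a\partial_w:a\in\A,\ |w|\le k\},\qquad
\tD_k=\operatorname{span}\{L_aR_b\partial_w:a,b\in\A,\ |w|\le k\}.
\]
Matrices of these act on $\H^N$. Ellipticity means $\Theta$-ellipticity in the sense of~\cite{HMN24}, that is, the existence of a parametrix on the Sobolev scale of $\Theta$ (see Section~\ref{SS:calculus}).

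\begin{thm}\label{T:main}
Given an involutive system, let $H\in M_N(\mD_m)$ be symmetric and $\Theta$-elliptic of order $m\geq1$. For every $P\in M_N(\mD_k)$ and every Schwartz function $f$, there is an asymptotic expansion
\begin{equation}\label{eq:main}
\Tr\big(Pf(t^mH)\big)\underset{t\downarrow0}{\sim}\sum_{l=0}^\infty c_l\,t^{\,l-p-k}.
\end{equation}
Moreover, there is a positive invertible $\nu\in Z$ such that
\[
\lim_{t\downarrow0}t^p\Tr(L_ae^{-t^2\Delta})=\tau(\nu a),\qquad a\in\A.
\]
\end{thm}

In particular Weyl's law holds, with the integer $p$ as the dimension. The leading coefficients of $H$ need not be central, so conformally deformed Laplacians $L_h\Delta L_h$ are included. For Dirac operators we obtain the following.

\begin{cor}\label{C:triple}
Let $e\in M_N(\A)$ be a projection, and let $D\in eM_N(\mD_1)e$ be symmetric with $D^2-e\Delta e\in M_N(\mD_1)$. Let $\A_0\subseteq eM_N(\A)e$ be a $*$-subalgebra with $[D,\A_0]\subseteq M_N(\A)$. Then $(\A_0,e\H^N,D)$ is a regular spectral triple. For $P\in eM_N(\mD_k)e$ and $f$ Schwartz, $\Tr(Pf(tD))$ has an expansion of the form~\eqref{eq:main}. The function $\Tr(P(1+D^2)^{-z/2})$ extends meromorphically to $\C$, with at most simple poles, located in $p+k-\Z_{\geq0}$.
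\end{cor}

Thus~\eqref{eq:heat} holds for all these spectral triples, and so does the analytic continuation hypothesis in Higson's form of the local index theorem~\cite{Hig03}.

Every involutive system carries a real spectral triple. Choose real antisymmetric $N\times N$ matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$, and put
\begin{equation}\label{eq:Dirac}
D=\sum_j\gamma_j(\partial_j+\kappa_j),\qquad J(x_1,\ldots,x_N)=(x_1^*,\ldots,x_N^*).
\end{equation}
Its inner fluctuations are $D_V=D+V+JVJ^{-1}$, where $V=V^*$ belongs to $\Omega^1_D=\operatorname{span}\{[D,a]b:a,b\in\A\}$. Let $[\A,\A]$ denote the range of the Hochschild boundary
\[
\hb:\A\mathbin{\hat\otimes}\A\to\A,\qquad \hb(c\otimes c')=cc'-c'c,
\]
on the completed projective tensor product. Then $HH_0(\A)=\A/[\A,\A]$ is the continuous Hochschild homology in degree zero. By a \emph{power-logarithmic expansion} we mean that, for every $K$, a function agrees up to $O(t^K)$ with a finite linear combination of functions $t^z\log^lt$, where $z\in\C$ and $l\in\Z_{\geq0}$.

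\begin{thm}\label{T:real}
For an involutive system, the following are equivalent.
\begin{enumerate}
\item $HH_0(\A)$ is Hausdorff, that is, $[\A,\A]$ is closed in $\A$.
\item For all $H$ and $f$ as in Theorem~\ref{T:main}, all symmetric $Q\in M_N(\tD_{m-1})$ and all $P\in M_N(\tD_k)$, the trace $\Tr(Pf(t^m(H+Q)))$ has an expansion of the form~\eqref{eq:main}.
\item For every self-adjoint $V\in\Omega^1_D$, the trace $\Tr(e^{-t^2D_V^2})$ has a power-logarithmic expansion.
\end{enumerate}
Whether or not these hold, $\Tr(e^{-t^2D_V^2})=t^{-p}(c_0+c_1t+c_2t^2+o(t^2))$ for every $V$.
\end{thm}

So the fluctuated heat trace can always be expanded as far as the Einstein--Hilbert term. Whether it can be expanded to all orders depends only on the Fr\'echet algebra $\A$. On a noncommutative torus, the first condition is the Diophantine condition of~\cite{GIV07}. Example~\ref{E:torus} explains this, and shows that Corollary~\ref{C:triple} fails without (A3). We make no claim about spectral triples that are not built from derivations, such as those on quantum groups.

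Section~\ref{S:diffusion} introduces the diffusions. Section~\ref{S:normal} gives a normal form for differential operators, and Section~\ref{S:cycles} constructs the cycles that replace coordinates. Theorem~\ref{T:main} and Corollary~\ref{C:triple} are proved in Section~\ref{S:expansions}, and Theorem~\ref{T:real} in Section~\ref{S:real}. Appendix~\ref{S:app} contains two standard estimates.

\numberwithin{thm}{section}

\section{Diffusions on Involutive Systems}\label{S:diffusion}
Throughout we fix an involutive system and an integer $s\geq n$ with $\Theta^{-1}\in\mL_s$.

\subsection{Abstract Pseudodifferential Calculus}\label{SS:calculus}
Let $\H^r$ be the completion of $\A$ in the norm $\|x\|_r=\|\Theta^rx\|$. These norms make $\A$ a Fr\'echet space. We write $\|\cdot\|_\infty$ for the norm of $\mM$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. An operator on $\A^N$ belongs to $\op^m$ if it is bounded from $(\H^{r+m})^N$ to $(\H^r)^N$ for every $r$. It is $\Theta$-elliptic if it has an inverse in $\op^{-m}$ modulo $\op^{-\infty}$. An inverse modulo $\op^{-1}$ suffices~\cite[Corollary~3.4]{HMN24}.

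We use the functional calculus of~\cite[Theorem~4, Propositions~3.8 and~3.9]{HMN24}. A symmetric $\Theta$-elliptic $H\in\op^m$, $m>0$, is self-adjoint on $(\H^m)^N$, defines the same Sobolev scale as $\Theta$, and satisfies
\begin{equation}\label{eq:FC}
\|g(H)\|_{\H^{r+\beta m}\to\H^r}\le C_{r,\beta}\sup_{\lambda\in\sigma(H)}|g(\lambda)|\langle\lambda\rangle^{-\beta},\qquad r,\beta\in\R,
\end{equation}
for Borel functions $g$. The following lemma is proved in Appendix~\ref{S:app}.

\begin{lem}\label{L:sobolev}
We have $\partial_j\in\op^1$ and $L_a,R_a\in\op^0$. The norms of $L_a$ and $R_a$ on each $\H^r$ are bounded by a multiple of some Sobolev norm of $a$. The seminorms $\|\partial_wa\|_\infty$ define the topology of $\A$.
\end{lem}

By (A3) we also have $[\partial_j,\mD_k]\subseteq\mD_k$ and $[\Delta,\mD_k]\subseteq\mD_{k+1}$, and likewise for $\tD_k$.

Put $\mK=\A\mathbin{\hat\otimes}\A$. By summability, expansion in an eigenbasis of $\Delta$ identifies $\mK$ with the space of smooth vectors of $\Delta\otimes1+1\otimes\Delta$. Hence the derivations $\partial_j\otimes1$ and $1\otimes\partial_j$ form an involutive system on $\mK$, with Sobolev norms $\|y\|_r$. We write $y=\sum c\otimes c'$ for an absolutely convergent series representing $y\in\mK$. We make $\mK$ a right $\A$-module by $ya=\sum c\otimes c'a$, and put
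\[
\hat\partial_j=\partial_j\otimes1+1\otimes\partial_j.
\]

\subsection{Connections and Their Semigroups}
A \emph{connection} on $\A^N$ is a family $\nabla_j=\partial_j+\Gamma_j$ with $\Gamma_j\in M_N(Z)$. A connection on $\mK^N$ is a family $\nabla_j=\hat\partial_j+\Gamma_j$, where $\Gamma_j\in M_N(Z)$ acts through the module structure. An \emph{intertwiner} is a continuous linear map $\rho$ between spaces with connections such that $\rho\nabla_j=\nabla_j\rho$. The next lemma is also proved in Appendix~\ref{S:app}.

\begin{lem}\label{L:semigroup}
Let $\nabla$ be a connection on $\A^N$ or $\mK^N$.
\begin{enumerate}
\item For each initial value $u$, the equation $\dot u=\sum_j\nabla_j^2u$ has a unique continuously differentiable solution $S_tu$, $t\geq0$. For each $r\in\Z_{\geq0}$ there is $\beta_r$ with $\|S_tu\|_r\le e^{\beta_rt}\|u\|_r$.
\item On $\A^N$, the semigroup $S_t$ extends to a strongly continuous semigroup on each $(\H^r)^N$, and $S_t\in\op^{-\infty}$ for $t>0$. The same holds for $S_t^*$.
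\end{enumerate}
\end{lem}

By uniqueness, intertwiners commute with the semigroups. Call a subspace \emph{invariant} if it is preserved by all $\nabla_j$ and all $S_t$. Ranges of intertwiners are invariant. So are closures of invariant subspaces, and their preimages under intertwiners. We will repeatedly use the following consequence of smoothing:
\begin{equation}\label{eq:closure}
\parbox{0.85\textwidth}{if $W\subseteq\A^N$ is invariant and $v$ lies in its $\H^N$-closure, then $S_tv$, $t>0$, lies in its $\A^N$-closure. If $v\in\A^N$, then so does $v=\lim_{t\downarrow0}S_tv$.}
\end{equation}

Let $E$ be the trace-preserving conditional expectation of $\mM$ onto its centre.

\begin{lem}\label{L:centre}
The map $E$ commutes with $\Delta$, maps $\A$ continuously onto $Z$, and commutes with each $\partial_j$. The closure of $[\A,\A]$ in $\A$ is $\A\cap\ker E$. For $\sum c\otimes c'\in\mK$,
\begin{equation}\label{eq:average}
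\sum cxc'=0\ \text{ for all }x\in\A\quad\Longrightarrow\quad\sum cE(c')=0.
\end{equation}
\end{lem}
\begin{proof}
A vector is orthogonal to $[\A,\A]$ exactly when it is central, so the closure of $[\A,\A]$ in $\H$ is $(1-E)\H$. As $\hb$ intertwines $\hat\partial_j+\kappa_j$ with $\partial_j+\kappa_j$, this subspace is preserved by the self-adjoint operators $e^{-t\Delta}$. Hence $E$ commutes with $\Delta$ and maps $\A$ continuously onto $Z$. The closure in $\A$ is given by~\eqref{eq:closure}. Since $\partial_j$ preserves both $Z$ and $[\A,\A]$, it commutes with $E$.

The hypothesis in~\eqref{eq:average} extends by $L_2$-continuity to $x\in\mM$. Thus $\sum c\,uc'u^*=0$ for all unitaries $u\in\mM$. By Dixmier's averaging theorem, a convex combination of the maps $u\cdot u^*$ approximates $E$ in norm on any given finite set. The tails of the series are uniformly small, and~\eqref{eq:average} follows.
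\end{proof}

In particular, the $\partial_j$ form an involutive system on $Z$.

\subsection{Invariant Submodules}
\begin{lem}\label{L:submodule}
Let $W\subseteq\A^N$ be a right $\A$-submodule which is invariant for some connection. Then $W=\Pi\A^N$ for a projection $\Pi\in M_N(\A)$, and no proper submodule of $W$ is dense in $W$.
\end{lem}
\begin{proof}
Let $\Pi$ be the projection onto the closure of $W$ in $\H^N$. It commutes with right multiplications, so $\Pi\in M_N(\mM)$.

We first show that its entries lie in $\H^1$, by an argument of Ouhabaz~\cite{Ouh96}. Take $\beta$ so large that $B=\beta-\sum\nabla_j^2$ satisfies $\Re\langle x,Bx\rangle\geq c\|x\|_1^2$ with $c>0$. Let $u\in\A^N$, $v=\Pi u$ and $v_\varepsilon=(1+\varepsilon B)^{-1}v$. By invariance $v_\varepsilon\in\Pi\H^N$, so
\[
\langle v_\varepsilon-u,Bv_\varepsilon\rangle=\varepsilon^{-1}\langle v_\varepsilon-u,v-v_\varepsilon\rangle=-\varepsilon^{-1}\|v-v_\varepsilon\|^2\le0.
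\]
Hence $\|v_\varepsilon\|_1\le C\|u\|_1$, and $v\in(\H^1)^N$. By~\eqref{eq:closure}, $\nabla_jv=\lim_{t\downarrow0}\nabla_jS_tv$ lies in $\Pi\H^N$. Therefore
\[
(1-\Pi)\,\partial_j\Pi=-(1-\Pi)\Gamma_j\Pi.
\]

For $x,x'\in\H^1\cap\mM$, approximation in $\H^1$ gives $\partial_j(xx')=\partial_j(x)x'+x\partial_j(x')$ when tested against $\A$. The right-hand side is in $\H$, so $\Delta(xx')\in\H^{-1}$ and $xx'\in\H^1$. We may thus differentiate $\Pi^2=\Pi$, which gives
\[
\partial_j\Pi=-(1-\Pi)\Gamma_j\Pi-\Pi\Gamma_j^*(1-\Pi).
\]
The algebra generated by $\A$ and the entries of $\Pi$ is therefore a subspace of $\H$ preserved by $\Delta$. By (A2) it equals $\A$.

By~\eqref{eq:closure}, $W$ is dense in $\Pi\A^N$. Any dense submodule of $\Pi\A^N$ contains the columns of a matrix $X$ with $\|X-\Pi\|_\infty<1$. The Neumann series for the inverse of $Y=1+(X-\Pi)\Pi$ converges in $M_N(\A)$, by the Leibniz rule. As $\Pi=X\Pi Y^{-1}$, the submodule contains the columns of $\Pi$.
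\end{proof}

\section{Normal Forms of Differential Operators}\label{S:normal}
For $y=\sum c\otimes c'\in\mK$ and a continuous operator $T$ on $\A$, define
\[
y(T)=\sum T(c)\,c'\in\A,\qquad \mu(y)=\sum c'c\in\A.
\]
We have $y(L_aT)=a\,y(T)$ and $(ya)(T)=y(T)a$, as well as
\begin{equation}\label{eq:pairing}
\partial_j\big(y(T)\big)=y([\partial_j,T])+(\hat\partial_jy)(T).
\end{equation}
Let $\mE$ be the algebra of all operators $M_y:x\mapsto\sum cxc'$ with $y\in\mK$.

Call $h\in\A$ \emph{of finite type} if it lies in a finitely generated $Z$-submodule of $\A$ that is preserved by all $\partial_j$. These elements form a $*$-algebra $\mC\supseteq Z$, which is preserved by all $\partial_j$. They are needed only because $\sum Z\partial_j$ may contain inner derivations.

\subsection{Outer Derivations}
\begin{prop}\label{P:outer}
There are a projection $\pi\in M_n(Z)$ with $\pi_{ij}=\pi_{ji}$, and elements $h_i\in\mC$, such that
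\begin{equation}\label{eq:outer}
\partial_i=\sum_j\pi_{ij}\partial_j+\ad h_i.
\end{equation}
For $a\in\A^n$ we have $\sum_jL_{a_j}\partial_j\in\mE$ if and only if $\pi a=0$. The element $p=\sum_i\pi_{ii}$ is an integer.
\end{prop}
\begin{proof}
Let $W=\{a\in\A^n:\sum L_{a_j}\partial_j\in\mE\}$. This is a left submodule. It is also a right submodule, since $L_{ab}\partial_j=L_a\partial_jL_b-L_{a\partial_jb}$. Put $X(a,y)=\sum L_{a_j}\partial_j-M_y$. By (A3) there is a connection on $\A^n$ with
\[
[\partial_i,X(a,y)]=X(\nabla_ia,\hat\partial_iy),
\]
so $\nabla_iW\subseteq W$.

Suppose $X(a,y)=0$, and put $X_u=X(S_ua,S_uy)$. Then $\dot X_u=\sum_i[\partial_i,[\partial_i,X_u]]$. Let $S'$ be the semigroup of the connection $\hat\partial_i+2\kappa_i$ on $\mK$. By (A1) and~\eqref{eq:pairing}, the function $u\mapsto\tau\big((S'_{t-u}y')(X_u)\big)$ is constant on $[0,t]$ for every $y'\in\mK$. Hence $X_t=0$, and $W$ is invariant. Lemma~\ref{L:submodule} gives $W=\Pi\A^n$. Since $W$ is a left submodule, $\Pi$ has central entries. Put $\pi=1-\Pi$.

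If $z\in W\cap Z^n$, then $\delta=\sum z_j\partial_j$ is a derivation of the form $x\mapsto\sum cxc'$. Fix $x$ and apply~\eqref{eq:average} to the identity $\delta(xu)-\delta(x)u-x\delta(u)=0$ in the variable $u$. This gives $\delta=\ad h$ with $h=\sum cE(c')$. Thus $W\cap Z^n$ consists exactly of the vectors that define inner derivations. This set is stable under entrywise adjoints, so $\pi_{ij}=\pi_{ij}^*=\pi_{ji}$. We obtain~\eqref{eq:outer}, and may normalise $E(h_i)=0$.

By (A3), the inner derivation $\ad(\partial_lh_i)=[\partial_l,\ad h_i]$ equals $\sum z_j\partial_j$ for some $z\in Z^n$. Then $\pi z=0$, so it equals $\ad(\sum z_jh_j)$. Both $\partial_lh_i$ and $\sum z_jh_j$ lie in $\ker E$, so they are equal, and $h_i\in\mC$. Finally, $\sum\pi_{ii}$ has spectrum in $\{0,\ldots,n\}$. Its spectral projections are polynomials in it, so they belong to $Z$ and are trivial.
\end{proof}

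This identifies $\sum Z\partial_j$ modulo inner derivations with $\pi Z^n$, which has rank $p$.

\subsection{Jets}
Define
\[
\mU_k=\operatorname{span}\{R_h\partial_w:h\in\mC,\ |w|\le k\},\qquad\mF_k=\operatorname{span}\{L_aU:a\in\A,\ U\in\mU_k\},
\]
and let $\mU$ and $\mF$ be their unions over $k$. Call a family $U_1,\ldots,U_N\in\mU$ \emph{stable} if its $Z$-span is preserved by each $[\partial_j,\cdot\,]$. By (A3), every finite subset of $\mU_k$ is contained in a stable family in $\mU_k$. A map $\psi:\mF_k\to\A$ is \emph{left linear} if it is linear and $\psi(L_aT)=a\psi(T)$. The following is an analogue of Jacobson's density theorem.

\begin{lem}\label{L:jets}
Let $U_1,\ldots,U_N\in\mU_k$ be stable, and put $\jmath(y)=(y(U_\alpha))_{\alpha}\in\A^N$. The map $\jmath$ is an intertwiner from $(\mK,\hat\partial)$ to $\A^N$ with a suitable connection, and it has a continuous linear right inverse on its range. If $\psi:\mF_k\to\A$ is left linear, there is $y$ in the algebraic tensor product $\A\otimes\A$ with $y(U_\alpha)=\psi(U_\alpha)$ for all $\alpha$.
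\end{lem}
\begin{proof}
The first claim follows from~\eqref{eq:pairing}. As $\jmath$ is a right module map, Lemma~\ref{L:submodule} gives $\jmath(\A\otimes\A)=\jmath(\mK)=\Pi\A^N$. If $\jmath(y_\alpha)$ is the $\alpha$-th column of $\Pi$, then $v\mapsto\sum y_\alpha v_\alpha$ is a right inverse. Testing on $y=c\otimes1$ shows that each row $(a_\alpha)$ of $1-\Pi$ satisfies $\sum L_{a_\alpha}U_\alpha=0$. Hence $\sum a_\alpha\psi(U_\alpha)=0$, which means that $(\psi(U_\alpha))_\alpha\in\Pi\A^N$.
\end{proof}

Let $\Sigma=(\Sigma_{vw})_{|v|=|w|=k}$ be the product of $\pi^{\otimes k}$ with the symmetrisation projection. It is a symmetric projection with entries in $Z$. We call
\begin{equation}\label{eq:normal}
T=\sum_{|w|\le k}X_w\partial_w,\qquad X_w\in\mF_0,
\end{equation}
a \emph{normal form} if, for each length, the family $(X_w)$ is fixed by $\Sigma$. Equivalently, it is symmetric and fixed by $\pi$ in each index.

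By (A3) and~\eqref{eq:outer}, $\partial_v-\sum_w\Sigma_{vw}\partial_w$ is a combination of shorter words with coefficients in $\operatorname{span}L_\mC R_\mC$. By induction, every $T\in\mF_k$ has a normal form. If $T\in\mU_k$, it has one with coefficients in $\operatorname{span}L_\mC R_\mC$. The next statement is a version of Kharchenko's theorem on differential identities~\cite{Kha78}.

\begin{prop}\label{P:normal}
If a normal form~\eqref{eq:normal} represents an element of $\mE$, then $X_w=0$ for all nonempty $w$. In particular, normal forms are unique.
\end{prop}
\begin{proof}
We use induction on $k$, the case $k=0$ being empty. It suffices to show that $X_w=0$ for $|w|=k$. Fix $b\in\A$ and a word $u$ of length $k-1$. By~\eqref{eq:average},
\[
E_b\Big(\sum L_aR_h\Big)=\sum aE(hb)
\]
is well defined on $\mF_0$. By the induction hypothesis, we can define a left linear map on $\mF_{k-1}$ by $\psi(\sum Y_w\partial_w)=E_b(Y_u)$ on normal forms. It satisfies $\psi(R_h\partial_v)=0$ for $|v|<k-1$, and $\psi(R_h\partial_v)=E(hb)\Sigma_{uv}$ for $|v|=k-1$.

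By Lemma~\ref{L:jets}, choose $y=\sum c\otimes c'$ that agrees with $\psi$ on $R_h\partial_v$ for $|v|\le k-1$ and for the finitely many $h$ occurring in the $X_w$. The Leibniz rule gives
\[
\sum R_{c'}\,L_aR_h\partial_w\,R_c=\sum_{v,v'}L_aR_{y(R_h\partial_v)}\partial_{v'},
\]
where $v$ runs over the subwords of $w$ and $v'$ is the complementary subword. Terms with $v'$ empty lie in $\mE$. Any other nonzero term has $|w|=k$ and $|v'|=1$. Therefore
\[
\sum R_{c'}TR_c\equiv k\sum_jL_{E_b(X_{uj})}\partial_j\pmod{\mE}.
\]
The left-hand side lies in $\mE$, and $(E_b(X_{uj}))_j$ is fixed by $\pi$. Proposition~\ref{P:outer} gives $E_b(X_{uj})=0$.

It remains to see that $X=\sum L_{a_\alpha}R_{h_\alpha}$ vanishes if $E_b(X)=0$ for all $b$. Let $q$ be the support projection of the positive matrix $(E(h_\alpha h_\beta^*))$ over the centre of $\mM$. The row $a$ satisfies $aq=0$ by hypothesis, and the column $h$ satisfies $qh=h$ because $E$ is faithful. Hence $X(x)=\sum a_\alpha q_{\alpha\beta}\,x\,h_\beta=0$.
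\end{proof}

For a one-letter word $j$ we can now define $\phi_j(T)=X_j(1)$, where $X_j$ is the coefficient of $\partial_j$ in the normal form of $T$. The map $\phi_j:\mF\to\A$ is left linear and vanishes on $\mF\cap\mE$. Moreover,
\begin{equation}\label{eq:phi}
\phi_j(\mU)\subseteq\mC,\qquad\phi_j(R_h)=0,\qquad\phi_j(R_h\partial_i)=\pi_{ij}h\qquad(h\in\mC).
\end{equation}
On a manifold, $\phi_j$ plays the role of the jet of a coordinate difference along the diagonal.

\section{Approximate Hochschild Cycles}\label{S:cycles}
Lemma~\ref{L:jets} realises any finite part of $\phi_j$ by a tensor $y$ with $\sum cc'=0$. For use under the operator trace we also want $\mu(y)=0$, so that $y$ is a Hochschild cycle. This asks us to solve a commutator equation, although $[\A,\A]$ need not be closed. The following proposition provides a solution with an arbitrarily high power of accuracy at a fixed cost.

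\begin{prop}\label{P:cycles}
Let $U_1,\ldots,U_N\in\mU$, let $1\le j\le n$, and let $r,K\geq1$ be integers. There are $y_t\in\mK$, $0<t\le1$, such that
\[
y_t(U_\alpha)=\phi_j(U_\alpha)\ \text{ for all }\alpha,\qquad\|y_t\|_r=O(t^{-1}),\qquad\|\mu(y_t)\|_\infty=O(t^K).
\]
\end{prop}
\begin{proof}
We may assume that the family is stable. The map $\rho=(\jmath,\mu):\mK\to\A^{N+1}$ is $Z$-linear, and intertwines $\hat\partial$ with a connection $\nabla$. Let $W$ be the closure of its range in $\A^{N+1}$. This is an invariant $Z$-submodule. Our target is
\[
v=(\phi_j(U_1),\ldots,\phi_j(U_N),0)\in\mC^{N+1}.
\]

\emph{Step 1: $v\in W$.} The orthogonal complement $W^\perp$ is preserved by $S_t^*$, so $W^\perp\cap\A^{N+1}$ is dense in it. Let $(a_1^*,\ldots,a_N^*,b^*)$ lie in this intersection. Then
\[
\tau\Big(\sum_\alpha a_\alpha U_\alpha(c)c'+cbc'\Big)=0,\qquad c,c'\in\A,
\]
so $\sum L_{a_\alpha}U_\alpha=-R_b\in\mE$. Applying $\phi_j$ gives $\sum a_\alpha\phi_j(U_\alpha)=0$. Thus $v\perp W^\perp$, and $v\in W$ by~\eqref{eq:closure}.

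\emph{Step 2: reduction to a fixed vector.} Let $b_1,\ldots,b_q$ generate a $Z$-submodule of $\A$ that contains the entries of $v$ and is preserved by all $\partial_i$. The map
\[
\iota:Z^{q(N+1)}\to\A^{N+1},\qquad\iota(z)_\alpha=\sum_lz_{\alpha l}b_l,
\]
is an intertwiner for a suitable connection on its domain. Lemma~\ref{L:submodule}, applied to the involutive system on $Z$, shows that $\iota^{-1}(W)$ is finitely generated. So there are $v_1,\ldots,v_d\in W$ whose $Z$-span contains $v$ and is preserved by all $\nabla_i$. For $\mathbf v=(v_1,\ldots,v_d)$ we can write $\nabla_i\mathbf v=g_i\mathbf v$ with $g_i\in M_d(Z)$.

Give $\mK^d$ the connection $\hat\partial_i-g_i$, and $(\A^{N+1})^d$ the connection $\nabla_i-g_i$. Let $\hat S$ and $S$ be their semigroups at time $1$. Applying $\rho$ componentwise, we have
\[
\rho\hat S=S\rho,\qquad S\mathbf v=\mathbf v.
\]

\emph{Step 3: diffusion.} Choose $\Lambda>1$ with $\|\hat S\mathbf y\|_r\le\Lambda\|\mathbf y\|_r$ for all $\mathbf y$. The operator $S$ is smoothing, hence compact on $\H^{d(N+1)}$. Let $P_0$ be its Riesz projection for the eigenvalues of modulus at least $\Lambda^{-K}$. Then $P_0$ has finite rank, $P_0\mathbf v=\mathbf v$, and $\|S^l(1-P_0)\|=O(\Lambda^{-Kl})$ as $l\to\infty$.

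The space $P_0\rho(\mK^d)$ is finite-dimensional, hence closed. Since $\mathbf v\in W^d$, it contains $\mathbf v$. Choose $\mathbf y\in\mK^d$ with $P_0\rho(\mathbf y)=\mathbf v$. Then
\[
\|\hat S^l\mathbf y\|_r=O(\Lambda^l),\qquad\rho(\hat S^l\mathbf y)-\mathbf v=S^l(1-P_0)\rho(\mathbf y)=O(\Lambda^{-Kl}).
\]
The last estimate holds in every Sobolev norm, because $S$ is smoothing. A fixed $Z$-linear combination of the components of $\hat S^l\mathbf y$ gives $y^{(l)}\in\mK$ with $\|y^{(l)}\|_r=O(\Lambda^l)$ and $\rho(y^{(l)})=v+O(\Lambda^{-Kl})$. Using the right inverse of $\jmath$, we change $y^{(l)}$ by $O(\Lambda^{-Kl})$ in $\mK$ so that the first $N$ components agree exactly. Take this as $y_t$ for $\Lambda^{-l-1}<t\le\Lambda^{-l}$.
\end{proof}

\section{Asymptotic Expansions}\label{S:expansions}
\subsection{Resolvent Identities}
Fix $H=\sum_{|w|\le m}L_{a_w}\partial_w$ as in Theorem~\ref{T:main}, with $a_w\in M_N(\A)$. For $0<t\le1$ and $z\in\C\setminus\R$, put
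\[
\xi_j=t\partial_j,\qquad\hat H=t^mH=\sum_wt^{m-|w|}L_{a_w}\xi_w,\qquad G_z=(z-\hat H)^{-1}.
\]
Let $\H^r_t$ be $(\H^r)^N$ with the norm $\|(1+t^2\Delta)^{r/2}x\|$. We say that a family $X(z,t)$ has \emph{order $k$} if, for each $r\in\Z$, its norm from $\H_t^{r+k}$ to $\H_t^r$ is at most $C(\langle z\rangle/|\Im z|)^C$ for some $C$. If $X$ has order $-s$, then
\begin{equation}\label{eq:apriori}
\|X\|_{\mL_1}\le Ct^{-s}(\langle z\rangle/|\Im z|)^C.
\end{equation}

The operators $L_a$ and $R_a$ have order $0$, $\xi_j$ has order $1$, and $G_z$ has order $-m$. Indeed, for $r\geq0$ the norm of $\H_t^r$ is uniformly equivalent to $\|x\|_0+t^r\|x\|_r$. For nonnegative indices the claims then follow from Lemma~\ref{L:sobolev} and~\eqref{eq:FC}, since $t^m\langle\lambda\rangle/|z-t^m\lambda|\le2\langle z\rangle/|\Im z|$. The other indices follow by duality and interpolation.

Let $\mP_k$ be the span of the formal products of the symbols $t$, $L_a$ with $a\in M_N(\A)$, $\xi_j$, $G_z$ and $G_\ii$, in which the orders add up to at most $k$. Here $t$ has order $0$ and $\ii=\sqrt{-1}$. We write $G$ for either resolvent. Define derivations $d_i:\mP_k\to\mP_{k-1}$ of formal expressions by
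\[
d_it=d_iL_a=0,\qquad d_i\xi_j=\delta_{ij},\qquad d_iG=G(d_i\hat H)G.
\]
The identities below are identities between the operator families that the expressions represent.

\begin{lem}\label{L:leibniz}
Let $X\in\mP_k$.
\begin{enumerate}
\item We have $[\xi_i,X]\in t\mP_k$ and $t\frac{d}{dt}X-\sum_i\xi_id_iX\in t\mP_k$.
\item There are $X_v\in\mP_{k-|v|}$, with $X_\emptyset=X$ and $X_i=d_iX$, such that for every $K$,
\[
XR_c=\sum_{|v|<K}t^{|v|}R_{\partial_vc}X_v+t^KY(c),\qquad c\in\A.
\]
Here $Y(c)$ has order $k$, and each of its bounds is proportional to a Sobolev norm of $c$.
\end{enumerate}
\end{lem}
\begin{proof}
The first inclusion follows from $[\xi_i,L_a]=tL_{\partial_ia}$, $[\xi_i,\xi_j]=t\sum c_{ij}^k\xi_k$ and $[\xi_i,G]=G[\xi_i,\hat H]G$. Given this, it suffices to check the second on the generators. It is clear for $t$, $L_a$ and $\xi_j$, hence for $\hat H$. It then follows for $G$ from $\frac d{dt}G=G(\frac d{dt}\hat H)G$.

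For the second part, move the right multiplication to the left using
\[
L_aR_b=R_bL_a,\qquad\xi_jR_b=R_b\xi_j+tR_{\partial_jb},\qquad GR_b=R_bG+\sum_{v\neq\emptyset}t^{|v|}GR_{\partial_vb}\hat H_vG.
\]
Here $\hat H_v\in\mP_{m-|v|}$ comes from applying the first two rules to $\hat HR_b$. Each term either moves the right multiplication one place to the left, or adds derivatives to $b$. Each added derivative brings a factor $t$ and lowers the order by one. We stop when the right multiplication is in front or carries at least $K$ derivatives, which happens after finitely many steps. The terms with one derivative are produced by the rules that define $d_i$.
\end{proof}

Fix a Schwartz function $g$ and an almost analytic extension $\tilde g$ that is Schwartz on $\C$, with $\bar\partial\tilde g$ vanishing to infinite order on $\R$. For a family $X$ of order $-s$, define
\[
\Phi(X)(t)=-\frac1\pi\int_\C\bar\partial\tilde g(z)\Tr X(z,t)\,d^2z.
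\]
By~\eqref{eq:apriori}, $\Phi(X)=O(t^{-s})$. Let $\mW$ be the space of functions on $(0,1]$ which, for every $K$, agree up to $O(t^K)$ with a finite sum of functions
\[
\Phi(R_hX),\qquad h\in\mC,\quad X\in\mP_{-s-1}.
\]
Note that $t\mW\subseteq\mW$.

Let $X\in\mP_{-s}$, $h\in\mC$ and $y=\sum c\otimes c'\in\mK$. We compute $\sum\Phi(R_{c'}R_hXR_c)$ first by cyclicity of the trace, and then by Lemma~\ref{L:leibniz}. For every $K$ there is $r$ such that, uniformly in $y$,
\begin{equation}\label{eq:cyclic}
\Phi(R_hXR_{\mu(y)})=\sum_{|v|<K}t^{|v|}\Phi\big(R_{y(R_h\partial_v)}X_v\big)+O(t^{K-s}\|y\|_r).
\end{equation}
This identity replaces integration by parts in the cotangent variable.

\begin{prop}\label{P:euler}
Let $h\in\mC$.
\begin{enumerate}
\item For $X\in\mP_{-s}$ and each $j$, we have $\sum_i\Phi(R_h\pi_{ij}d_iX)\in t\mW$.
\item For $X\in\mP_{-s-1}$, we have $(t\frac d{dt}+p)\Phi(R_hX)\in t\mW$.
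\end{enumerate}
\end{prop}
\begin{proof}
Fix $K\geq2$, and let $r$ be as in~\eqref{eq:cyclic}. Take $y_t$ from Proposition~\ref{P:cycles} for the operators $R_h\partial_v$, $|v|<K$. With $y=y_t$, the left-hand side of~\eqref{eq:cyclic} is $O(t^{K-s})$. By~\eqref{eq:phi},
\[
t\sum_i\Phi(R_h\pi_{ij}d_iX)=-\sum_{2\le|v|<K}t^{|v|}\Phi\big(R_{\phi_j(R_h\partial_v)}X_v\big)+O(t^{K-s-1}).
\]
The elements $\phi_j(R_h\partial_v)$ lie in $\mC$ and do not depend on $t$. As $K$ is arbitrary, the first part follows.

For the second part, apply the first to $\xi_jX$ and sum over $j$. By~\eqref{eq:outer},
\[
\sum_{i,j}\pi_{ij}d_i(\xi_jX)=pX+\sum_i\big(\xi_i-tL_{h_i}+tR_{h_i}\big)d_iX.
\]
The terms containing $h_i$ contribute to $t\mW$. Now use the first part of Lemma~\ref{L:leibniz}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
\begin{proof}[Proof of the expansion~\eqref{eq:main}]
Consider the statement that, for every $F\in\mW$, the function $t^pF$ is a polynomial plus $O(t^\sigma)$. It holds for $\sigma=p-s-\frac12$. Suppose it holds for some $\sigma\in\Z+\frac12$. If $F=\Phi(R_hX)$, Proposition~\ref{P:euler} gives
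\begin{equation}\label{eq:ODE}
\frac d{dt}(t^pF)=t^pF_1\quad\text{for some }F_1\in\mW.
\end{equation}
Integrating shows that $t^pF$ is a polynomial plus $O(t^{\sigma+1})$. By the definition of $\mW$, the statement holds for $\sigma+1$. Thus $t^pF$ has a complete expansion in nonnegative integer powers of $t$, for every $F\in\mW$.

Given $P$ and $f$, choose $q$ with $qm>k+s$ and take $g(x)=f(x)(\ii-x)^q$. Then $t^kP\in\mP_k$, and the Helffer--Sj\"ostrand formula gives
\[
t^k\Tr(Pf(t^mH))=\Phi(t^kP\,G_zG_\ii^q)\in\mW.\qedhere
\]
\end{proof}

From now on write $K_t=e^{-t^2\Delta}$. The expansion gives $\Tr K_t=O(t^{-p})$, so $\Theta$ has $O(\lambda^p)$ eigenvalues below $\lambda$. Since $s\geq p$, we may replace $t^{-s}$ by $t^{-p}$ in~\eqref{eq:apriori} for families of order $-s-1$. In particular,
\begin{equation}\label{eq:sharp}
\|TK_t\|_{\mL_1}=O(t^{-p-k}),\qquad T\in\op^k,\ k\geq0.
\end{equation}
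We need the following trace norm version of the commutator expansions in~\cite{CM95} and~\cite[Theorem~11]{HMN24}.

\begin{lem}\label{L:taylor}
Let $Q\in M_N(\tD_1)$ be symmetric and $X\in M_N(\tD_k)$. Put $X^{(0)}=X$ and $X^{(l+1)}=[\Delta,X^{(l)}]+QX^{(l)}$. Then, in trace norm,
\[
e^{-t^2(\Delta+Q)}X=\sum_{l<l_0}\frac{(-t^2)^l}{l!}X^{(l)}K_t+O(t^{l_0-k-p}).
\]
\end{lem}
\begin{proof}
We have $X^{(l)}\in M_N(\tD_{k+l})$. The $l$-th derivative of $u\mapsto e^{-u(\Delta+Q)}Xe^{-(t^2-u)\Delta}$ on $[0,t^2]$ is obtained by replacing $X$ with $(-1)^lX^{(l)}$. One of $u$ and $t^2-u$ is at least $t^2/2$, so by~\eqref{eq:FC} this derivative has trace norm $O(t^{-s-k-l})$. Apply Taylor's formula to order $l_0+s$, and estimate the terms with $l\geq l_0$ by~\eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of the statement on $\nu$]
Let $\ell(a)=\lim_{t\downarrow0}t^p\Tr(L_aK_t)$. This is a positive functional on $\A$, bounded for $\|\cdot\|_\infty$. It is a trace, by Lemma~\ref{L:taylor} with $Q=0$ and $X=L_b$. In this proof we take $H=\Delta$, and $f(x)=e^{-x}$ for $x\geq0$.

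Suppose $\ell(1)=0$. Then $\Tr K_t=O(t^{1-p})$, and counting eigenvalues as above gives $t^pF=O(t)$ for all $F\in\mW$. Iterating~\eqref{eq:ODE} gives $t^pF=O(t^K)$ for every $K$. This is impossible for $F=\Tr K_t$. So $\ell\neq0$.

Apply the first part of Proposition~\ref{P:euler} to $X=L_a\xi_lG_zG_\ii^q$ with $q$ large. By Lemma~\ref{L:leibniz},
\[
d_i(G_zG_\ii^q)\equiv-2\xi_i\big(G_z^2G_\ii^q+qG_zG_\ii^{q+1}\big)\pmod{t\mP_{-2q-3}}.
\]
The Helffer--Sj\"ostrand integral of the right-hand side is $-2\xi_if'(t^2\Delta)=2\xi_iK_t$. Using~\eqref{eq:outer} and~\eqref{eq:sharp}, we find
\begin{equation}\label{eq:moment}
\Tr\big(L_a(\pi_{lj}+2t^2\partial_l\partial_j)K_t\big)=O(t^{1-p}).
\end{equation}
On the other hand, Lemma~\ref{L:taylor} gives
\[
\Tr(L_{\partial_ja}K_t)=\Tr(L_a[K_t,\partial_j])=-t^2\Tr(L_a[\Delta,\partial_j]K_t)+O(t^{1-p}).
\]
The operator $[\Delta,\partial_j]\in\mD_2$ has central coefficients. So~\eqref{eq:moment} yields $z_j\in Z$ with $\ell(\partial_ja)=\ell(z_ja)$ for all $a$.

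Write $\ell(a)=\tau(\nu a)$ with $\nu\in\bigcup_r\H^r$. Then $\partial_j\nu=-(z_j+2\kappa_j)\nu$. Hence $\Delta\nu\in Z\nu$, and $\nu\in\A$ by (A2). As $\ell$ is a positive trace, $\nu$ is positive and central. Finally, $a\mapsto\nu a$ intertwines $\partial_j-z_j-2\kappa_j$ with $\partial_j$. By Lemma~\ref{L:submodule}, the nonzero two-sided ideal $\nu\A$ equals $\Pi\A$ for a projection $\Pi$, which must be central. So $\Pi=1$ and $\nu$ is invertible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:triple}]
The operator $H=D^2+(1-e)\Delta(1-e)$ differs from $\Delta$ by an element of $M_N(\mD_1)$, so it is $\Theta$-elliptic. Hence $D^2$, and therefore $D$, is essentially self-adjoint on $e\A^N$ with compact resolvent. Commutation with $H$ raises the order of a differential operator by at most one, which implies regularity~\cite{Hig03,Uuy11}. Write $f(x)=f_0(x^2)+xf_1(x^2)$ with $f_0,f_1$ Schwartz. Then
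\[
\Tr(Pf(tD))=\Tr(Pf_0(t^2H))+t\Tr(PDf_1(t^2H)),
\]
and Theorem~\ref{T:main} applies. The last claim follows by inserting the expansion into
\[
\Tr\big(P(1+D^2)^{-z/2}\big)=\frac2{\Gamma(z/2)}\int_0^\infty t^{z-1}e^{-t^2}\Tr(Pe^{-t^2D^2})\,dt.\qedhere
\]
\end{proof}

\section{Inner Fluctuations and Hochschild Homology}\label{S:real}
In this section we prove Theorem~\ref{T:real}. Its second condition implies the third, because $D_V^2-\Delta\in M_N(\tD_1)$.

\subsection{From Homology to Expansions}
Define $\tW$ in the same way as $\mW$, but with arbitrary $h\in\A$. Its elements are $O(t^{-p})$. If $b=\sum(c'c-cc')\in[\A,\A]$, then $y=\sum c\otimes c'-(\sum cc')\otimes1$ satisfies $y(1)=0$ and $\mu(y)=b$. So~\eqref{eq:cyclic} with $h=1$ gives
\begin{equation}\label{eq:commutator}
\Phi(R_bX)\in t\tW,\qquad b\in[\A,\A],\quad X\in\mP_{-s-1}.
\end{equation}
For every $b\in\A$ we have $|\Phi(R_bX)|\le C\|b\|_\infty t^{-p}$. Since $[\A,\A]$ is dense in $\A\cap\ker E$, it follows that
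\begin{equation}\label{eq:leading}
\Phi(R_bX)=\Phi(E(b)X)+o(t^{-p}),\qquad b\in\A.
\end{equation}

\begin{proof}[Proof of $1\Rightarrow2$ in Theorem~\ref{T:real}]
By Lemma~\ref{L:centre}, $\A=Z+[\A,\A]$. So~\eqref{eq:commutator} gives $\Phi(R_bX)\in\mW+t\tW$ for all $b\in\A$. Iterating, we find $\tW=\mW$.

The operator $H+Q$ is $\Theta$-elliptic, so $G'_z=(z-t^m(H+Q))^{-1}$ has order $-m$. With $\hat Q=t^{m-1}Q$,
\[
G'=\sum_{l<K}t^l(G\hat Q)^lG+t^K(G\hat Q)^KG'.
\]
Insert this into $t^k\Tr(Pf(t^m(H+Q)))=\Phi(t^kP\,G_z'(G_\ii')^q)$, and move all right multiplications to the left by Lemma~\ref{L:leibniz}. This shows that the function lies in $\tW=\mW$, so it has an expansion.
\end{proof}

\subsection{From Expansions to Homology}
Since $\Delta$ commutes with the involution, it has an orthonormal basis of self-adjoint eigenvectors $e_\alpha$, with eigenvalues $\lambda_\alpha$. Define the symmetric bilinear forms
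\[
F_t(a,b)=t^p\Tr(L_aR_bK_t)=t^p\sum_\alpha e^{-t^2\lambda_\alpha}\tau(e_\alpha ae_\alpha b).
\]
By~\eqref{eq:leading} and Theorem~\ref{T:main}, $F_t(a,b)$ tends to $F_0(a,b)=\tau(\nu aE(b))$.

\begin{prop}\label{P:rate}
The last assertion of Theorem~\ref{T:real} holds. If its third condition holds, there are $\varepsilon>0$ and $C,k$ such that
\begin{equation}\label{eq:rate}
|F_t(a,b)-F_0(a,b)|\le Ct^\varepsilon\|a\|_k\|b\|_k,\qquad a,b\in\A,\quad0<t\le1.
\end{equation}
\end{prop}
\begin{proof}
A self-adjoint one-form is $V=\sum\gamma_jL_{\omega_j}$ with $\omega_j^*=-\omega_j$. Putting $A_j=\ad\omega_j$, we have $D_V=\sum\gamma_j(\partial_j+\kappa_j+A_j)$. The commutators $[\partial_i,A_j]$ and $[A_i,A_j]$ are inner derivations. Therefore $D_V^2=\Delta+Q$ with
\[
Q=Q_0+Q_1-2\sum_jA_j\partial_j-\sum_jA_j^2,
\]
where $Q_0=D^2-\Delta$ has order one and central coefficients, and $Q_1$ is a matrix of inner derivations. As $\Tr([\Delta,Q]K_t)=0$, Lemma~\ref{L:taylor} gives
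\[
\Tr(e^{-t^2D_V^2})=\Tr\big((1-t^2Q+\tfrac12t^4Q^2)K_t\big)+O(t^{3-p}).
\]
By~\eqref{eq:sharp}, $Q^2$ matters only modulo operators of order one. Terms with only left coefficients have expansions by Theorem~\ref{T:main}. So do terms with only right coefficients, after conjugation by $J$. Hence, for some polynomial $u_V$,
\begin{equation}\label{eq:second}
\Tr(e^{-t^2D_V^2})=t^{-p}u_V(t)+Nt^2\Tr\Big(\Big(\sum_jA_j^2+2t^2\sum_{i,j}A_iA_j\partial_i\partial_j\Big)K_t\Big)+O(t^{3-p}),
\end{equation}
where the trace on the right is taken on $\H$. By~\eqref{eq:leading}, the middle term is $t^{2-p}(c+o(1))$. This proves the last assertion of Theorem~\ref{T:real}.

Now assume the third condition, and let $a^*=-a$. By Lemma~\ref{L:jets} and~\eqref{eq:phi}, for each $l$ there is a finite sum $\sum c\otimes c'$ with $\sum\partial_j(c)c'=\pi_{jl}$ for all $j$. So $\omega_j=\pi_{jl}a$ defines a self-adjoint $V_l\in\Omega^1_D$. Sum~\eqref{eq:second} over these $V_l$. We have $\sum_l\pi_{il}\pi_{jl}=\pi_{ij}$, and $\sum\pi_{ij}\partial_i\partial_j\equiv-\Delta$ modulo $\tD_1$. Up to $O(t^{3-p})$, the middle terms therefore add up to
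\[
Nt^2\Big(p+t\frac d{dt}\Big)\Tr\big((\ad a)^2K_t\big).
\]
The terms $L_a^2$ and $R_a^2$ in $(\ad a)^2$ again give expansions, since $t\frac d{dt}K_t=-2t^2\Delta K_t$. The term $-2L_aR_a$ gives $-2Nt^{3-p}\frac d{dt}F_t(a,a)$.

It follows that $\frac d{dt}F_t(a,a)$ is a finite power-logarithmic sum plus $O(1)$. So $F_t(a,a)$ is such a sum plus $O(t)$. As $F_t(a,a)$ converges, all nonconstant terms of the sum have exponents with positive real part. By polarisation, for all $a,b\in\A$ there is $\varepsilon>0$ with $F_t(a,b)-F_0(a,b)=O(t^\varepsilon)$.

The closed sets $\{(a,b):|F_t(a,b)-F_0(a,b)|\le lt^{1/l}\text{ for }0<t\le1\}$, $l\geq1$, thus cover $\A\times\A$. By Baire's theorem one of them has an interior point. Bilinearity then gives~\eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of $3\Rightarrow1$ in Theorem~\ref{T:real}]
Fix an integer $r$ so large that $\|\hb(y)\|_0\le C\|y\|_r$, and put
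\[
q(x)=\sup\{|\tau(x\,\hb(y))|:y\in\mK,\ \|y\|_r\le1\}.
\]
We will bound a negative Sobolev norm of $x$ by $q(x)$ whenever $E(x)=0$. First let $x\in\A$. Then
\[
F_t(x^*x,1)-F_t(x^*,x)=\tau(x\,\hb(y)),\qquad y=t^p\sum_\alpha e^{-t^2\lambda_\alpha}e_\alpha\otimes e_\alpha x^*.
\]
After increasing $k$, we have $\|y\|_r\le Ct^{-\gamma}\|x\|_k$ for some $\gamma>0$. Also $F_0(x^*,x)=0$, and $F_0(x^*x,1)\geq c\|x\|_0^2$ because $\nu$ is invertible. Increasing $k$ again, \eqref{eq:rate} gives
\[
\|x\|_0^2\le C\big(t^\varepsilon\|x\|_k^2+t^{-\gamma}\|x\|_k\,q(x)\big),\qquad0<t\le1.
\]
Optimising in $t$, we find $\theta\in(0,1)$ with
\begin{equation}\label{eq:holder}
\|x\|_0\le C\|x\|_k^{1-\theta}q(x)^\theta.
\end{equation}

To make this estimate linear, put $x_u=e^{-u\Delta}x$ for $0<u\le1$. Then $E(x_u)=0$. Since $\hb$ intertwines $\hat\partial_j+\kappa_j$ with $\partial_j+\kappa_j$, Lemma~\ref{L:semigroup} gives $q(x_u)\le Cq(x)$. Let $\beta=k/(2\theta)$ and $B=\sup_{0<u\le1}u^\beta\|x_u\|_0$. We have
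\[
\|x_u\|_k\le Cu^{-k/2}\|x_{u/2}\|_0\le Cu^{-k/2-\beta}B.
\]
Applying~\eqref{eq:holder} to $x_u$ gives
\[
u^\beta\|x_u\|_0\le Cu^{\theta\beta-(1-\theta)k/2}B^{1-\theta}q(x)^\theta\le CB^{1-\theta}q(x)^\theta.
\]
Hence $B\le Cq(x)$. Since $\Theta^{-2\beta-2}=\Gamma(\beta+1)^{-1}\int_0^\infty u^\beta e^{-u}e^{-u\Delta}du$, we conclude that
\[
\|x\|_{-2\beta-2}\le Cq(x).
\]
Applying this to $x_u$ and letting $u\downarrow0$ extends it to all $x\in\bigcup_l\H^l$ with $E(x)=0$. These $x$ form the dual of the Fr\'echet space $\A\cap\ker E$.

By the bipolar theorem, the closure of $\hb(\{\|y\|_r\le1\})$ is a neighbourhood of zero in $\A\cap\ker E$. This holds for all large $r$. A continuous linear map between Fr\'echet spaces with this property is surjective, by the Banach--Schauder theorem. Thus $[\A,\A]=\A\cap\ker E$ is closed.
\end{proof}

\begin{ex}\label{E:torus}
Let $\A$ be the smooth noncommutative torus with unitaries satisfying $u^ku^l=e^{2\pi\ii\,k\cdot\theta l}u^lu^k$ for $k,l\in\Z^n$, and put $\delta(k)=\operatorname{dist}(\theta k,\Z^n)$. The commutator $[u^l,u^{k-l}]$ is a multiple of $u^k$. Its modulus is at most $2\pi|l|\delta(k)$, and is comparable to $\delta(k)$ for some standard basis vector $l$. So $[\A,\A]$ consists of the series $\sum\delta(k)a_ku^k$ with $(a_k)$ rapidly decreasing. It is closed exactly when the nonzero values of $\delta(k)$ are bounded below by $C^{-1}|k|^{-C}$ for some $C$.

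When this fails, Theorem~\ref{T:real} provides a one-form $V$ for which $\Tr(e^{-t^2D_V^2})$ has no power-logarithmic expansion. Now $D_V$ is the operator~\eqref{eq:Dirac} for the derivations $\partial_j+\ad\omega_j$. These satisfy \textup{(A1)} and \textup{(A2)}, and they define a regular spectral triple. So \textup{(A3)} cannot be omitted from Corollary~\ref{C:triple}, nor be replaced by regularity.
\end{ex}

\appendix
\section{Sobolev Norms and Energy Estimates}\label{S:app}
Let $\mathcal Z_k$ be the $Z$-span of the $\partial_w$ with $|w|\le k$. By (A3), $[\mathcal Z_k,\mathcal Z_l]\subseteq\mathcal Z_{k+l-1}$. By (A1), the formal adjoint of $\partial_j$ is $-\partial_j-2\kappa_j$.

\begin{proof}[Proof of Lemma~\ref{L:sobolev}]
Put $|x|_k^2=\sum_{|w|\le k}\|\partial_wx\|^2$. The operator $\Theta^{2k}-\sum_{|w|\le k}\partial_w^*\partial_w$ lies in $\mathcal Z_{2k-1}$. Integrating by parts gives
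\[
\big|\,\|x\|_k^2-|x|_k^2\,\big|\le C|x|_k|x|_{k-1},\qquad x\in\A.
\]
By induction on $k$, the norms $|\cdot|_k$ and $\|\cdot\|_k$ are equivalent. The inclusion $\A\to\mM$ is continuous by the closed graph theorem, so the seminorms $\|\partial_wa\|_\infty$ define the topology of $\A$. The Leibniz rule now gives the mapping properties on $\H^k$ for $k\in\Z_{\geq0}$. The formal adjoints are operators of the same kind, so duality and interpolation give the rest.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:semigroup}]
We use the usual energy estimate for a possibly degenerate sum of squares, cf.~\cite{OR73}. In the case of $\mK^N$, let $\Theta$ and $\mathcal Z_k$ refer to the involutive system on $\mK$. The matrix $B_j=\Theta^{2r}\nabla_j+\nabla_j^*\Theta^{2r}$ has entries in $\mathcal Z_{2r}\subseteq\op^{2r}$. Therefore
\[
\Re\langle u,\Theta^{2r}\nabla_j^2u\rangle=\Re\langle u,B_j\nabla_ju\rangle-\|\nabla_ju\|_r^2\le C\|u\|_r\|\nabla_ju\|_r-\|\nabla_ju\|_r^2\le\tfrac14C^2\|u\|_r^2.
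\]
This proves uniqueness and the exponential bound.

For existence, let $P_l$ be the finite-rank spectral projection of $\Theta$ for $[0,l]$. The functions $u_l(t)=\exp(tP_l\sum\nabla_j^2P_l)P_lu$ obey the same bounds, uniformly in $l$. So they and their time derivatives are locally bounded in every Sobolev norm. The Sobolev embeddings are compact, and the Arzel\`a--Ascoli theorem gives a subsequence that converges locally uniformly in every Sobolev norm. The limit solves the equation.

On $\A^N$ we have $\sum\nabla_j^2+\Delta\in\op^1$. On each $(\H^r)^N$ this is a perturbation of $-\Delta$ with relative bound zero. Hence $\sum\nabla_j^2$ generates a holomorphic semigroup there, and has domain $(\H^{r+2})^N$~\cite[Section~IX.2]{Kat76}. These semigroups are compatible for different $r$, because their resolvents are. For $t>0$ they map $(\H^r)^N$ into $(\H^{r+2})^N$, so the semigroup law gives $S_t\in\op^{-\infty}$. Finally, $-\nabla_j^*$ is again a connection, and $S_t^*$ is its semigroup.
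\end{proof}

\end{document}
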